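\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[title]{appendix}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Designing Piecewise Affine Policies for Multi-Stage\\ Adjustable Robust Optimization with a Single Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We revisit multi-stage adjustable robust optimization with $m$ uncertain parameters in a non-negative right-hand side.
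Thomä, Walther and Schiffer proved that a linear program over a dominating simplex yields a piecewise affine policy within a factor $2\sqrt m+1$ of the optimum.
Like its two-stage predecessors, their proof builds the simplex with a greedy algorithm and bounds the number of iterations.
We give a proof without an algorithm: the base vertex of the simplex is the point of the scaled uncertainty set that is nearest to the all-ones vector, and domination follows in one line from the optimality condition of this projection.
The proof lowers the factor to $\sqrt m$, which is optimal for these simplices whenever $m$ is a square, and it gives the same guarantee for an affine policy.
\end{abstract}

\section{Introduction}

Many decisions are taken in stages, while uncertain data are gradually revealed.
\emph{Adjustable robust optimization} (ARO), introduced by Ben-Tal et al.~\cite{BGGN}, models each decision as a function of the data observed so far and minimizes the worst-case cost over an uncertainty set.
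Optimal policies are intractable in general, so one uses restricted policies and asks how much is lost.
For multi-stage covering problems with $m$ uncertain parameters, the main result of Thomä, Walther and Schiffer~\cite{TWS} is that certain piecewise affine policies lose a factor of at most $2\sqrt m+1$.
We give a simpler proof, which also yields a better constant.

We first state the problem (Section~\ref{sec:problem}), then review the earlier proofs (Section~\ref{sec:related}) and describe what is new (Section~\ref{sec:contributions}).

\subsection{Problem Description}\label{sec:problem}

The coordinates of the uncertainty $\xi\in\R^m_+$ and of the decision $x\in\R^n$ are each divided into $T$ stages, some of which may be empty.
We write $x^t$ for the part of $x$ in stage $t$.
A map $f$ between such staged vectors is \emph{nonanticipative} if, for every $t$, the values $f(\xi)$ and $f(\xi')$ agree in stages $1,\dots,t$ whenever $\xi$ and $\xi'$ do.
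This property is preserved under composition.
A \emph{policy} is a nonanticipative map $x\colon\U\to\R^n$ on a non-empty set $\U\subseteq\R^m_+$.
The problem of~\cite{TWS} is
\begin{equation}\label{eq:problem}
Z_{AR}(\U)=\inf_{\text{policies }x}\Big\{\sup_{\xi\in\U}c^\top x(\xi)\;:\;Ax(\xi)\ge D\xi+d\ \text{ for all }\xi\in\U\Big\},
\end{equation}
where $A\in\R^{l\times n}$ and $c\in\R^n$ are arbitrary, $D\in\R_+^{l\times m}$ and $d\in\R^l_+$.
Infeasible problems have value $+\infty$ and unbounded ones have value $-\infty$.
We denote the unit vectors by $e_i$, the all-ones vector by $e$, and the componentwise positive part by $(\cdot)_+$.
For the given set $\U$ we adopt the standing assumption of~\cite{BEG,TWS}.

\begin{assumption}\label{ass}
The set $\U\subseteq[0,1]^m$ is compact and convex and contains $e_1,\dots,e_m$.
It is also \emph{down-monotone}: if $\xi\in\U$ and $0\le\xi'\le\xi$, then $\xi'\in\U$.
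\end{assumption}

\subsection{Related Work}\label{sec:related}

For two stages, Bertsimas and Goyal~\cite{BG} show that affine policies are $O(\sqrt m)$-approximate if the first-stage constraint matrix is non-negative.
Without this condition they obtain a bound of the same order for a non-affine solution.
Ben-Tal, El Housni and Goyal~\cite{BEG} develop piecewise affine policies based on dominating simplices and reach the factor $4\sqrt m$.
They also show that the order $\sqrt m$ is unavoidable for their method.
Better two-stage bounds are known under further assumptions on the uncertainty set or the data~\cite{BB,EG,EFG}.

Thomä, Walther and Schiffer~\cite{TWS} carry domination over to any number of stages by using simplices whose edges at one vertex are parallel to the axes.
Their general guarantee combines a comparison of optimal values (their Theorem~1), a linear programming formulation (their Lemma~2), and the existence of a simplex with factor $2\sqrt m+1$ (their Proposition~11).
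Thomä, Schiffer and Wiesemann~\cite{TSW} later prove guarantees for a different class of policies, based on lifting.

The general bounds in \cite{BG,BEG,TWS} all come from a greedy iteration.
In the version of \cite[Appendix~K]{TWS}, one repeatedly finds a scenario that exceeds the current base vertex by the most and raises the vertex to cover it.
The process stops when the excess is at most a threshold that grows with each round.
A telescoping estimate bounds the number of rounds, and this number in turn bounds the size of the simplex.
Each round \emph{maximizes} a convex function over $\U$, a task for which \cite{BEG} uses mixed-integer programming.
We know of no earlier proof of the general bound that avoids such an iteration.

\subsection{Our Contributions}\label{sec:contributions}

\textbf{A Proof by One Projection:}
Put $\rho=\sqrt m/2$ and let $v$ be the point of $\rho\,\U$ nearest to $e$.
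Then every $\xi\in\U$ satisfies
\[
\sum_i(\xi_i-v_i)_+\;\le\;\sum_i(1-v_i)\xi_i\;\le\;\frac1\rho\sum_i(1-v_i)v_i\;\le\;\frac{m}{4\rho}\;=\;\rho,
\]
where the second inequality is the optimality condition for $v$.
Hence $v+\rho\conv(0,e_1,\dots,e_m)$ dominates $\U$, and this simplex lies in $2\rho\,\U=\sqrt m\,\U$.
This computation replaces the greedy algorithm and its entire analysis.

\textbf{Stronger Conclusions:}
The factor drops from $2\sqrt m+1$ to $\sqrt m$, and we show that these simplices cannot guarantee less than $\lfloor\sqrt m\rfloor$.
Finding the simplex takes a single convex \emph{minimization}.
Since the second sum above is linear in $\xi$, the factor $\sqrt m$ also holds for an affine policy, for any number of stages and with no sign condition on $A$.

\textbf{Comparison Against Closely Related Work:}
The framework of Section~\ref{sec:framework} is not ours.
The map \eqref{eq:h} and Criterion~\eqref{eq:criterion} go back to~\cite{BEG}.
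Multi-stage domination, the simplices \eqref{eq:simplex} and the linear program \eqref{eq:lp} are from~\cite{TWS}.
We prove the framework in full by condensing the arguments given there; the only change of substance is a shorter treatment of negative optimal values.
The first inequality of the display above appears in \cite[Appendix~H]{TWS}, where it is used for budgeted sets, and our affine domination function has the form of the re-scaling map of \cite[Section~4]{TWS}.
Trading an iteration for a convexity argument is also a familiar idea in other fields, see, e.g., Gowers~\cite{Gow}.
Our contribution is the choice of $v$ and what follows from it.

\medskip
Section~\ref{sec:framework} sets up the policies, Section~\ref{sec:bounds} states the bounds, and Section~\ref{sec:conclusion} concludes.
The proofs are in the appendices.
The main result is Theorem~\ref{thm:general}; its complete proof consists of Appendices~\ref{app:domination}, \ref{app:lp} and~\ref{app:general} and uses no cited result.

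\section{Framework for Piecewise Affine Multi-Stage Policies}\label{sec:framework}

The right-hand side of Problem~\eqref{eq:problem} is monotone in $\xi$.
One may therefore respond to a scenario as if a larger one had occurred, provided that the larger one can be determined without looking ahead.

\begin{definition}[Domination~\cite{TWS}]
A set $\hat\U\subseteq\R^m_+$ \emph{dominates} $\U$ if some nonanticipative map $h\colon\U\to\hat\U$ satisfies $h(\xi)\ge\xi$ for all $\xi\in\U$.
Such a map is a \emph{domination function}.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{TWS}}]\label{thm:domination}
Let $\hat\U$ dominate $\U$ via $h$, and let $\hat\U\subseteq\beta\,\U$ with $\beta\ge1$.
Then either $Z_{AR}(\U)=Z_{AR}(\hat\U)=-\infty$, or
\[
0\le Z_{AR}(\U)\le Z_{AR}(\hat\U)\le\beta Z_{AR}(\U).
\]
If $\hat x$ is a feasible policy on $\hat\U$, then $\hat x\circ h$ is a feasible policy on $\U$ with no larger worst-case cost.
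\end{theorem}
\noindent Appendix~\ref{app:domination} contains the proof.
The condition $\beta\ge1$ is automatic, since $e_1\le h(e_1)\in[0,\beta]^m$.

\subsection{Construction of the Dominating Set}

Given a base vertex $v_0\in\R^m_+$ and lengths $\rho_1,\dots,\rho_m\ge0$, let
\begin{equation}\label{eq:simplex}
\hat\U=\conv(v_0,v_1,\dots,v_m),\qquad v_i=v_0+\rho_ie_i.
\end{equation}
On the finite set $\{v_0,\dots,v_m\}$, Problem~\eqref{eq:problem} is the following linear program (LP) in $z\in\R$ and $x_0,\dots,x_m\in\R^n$:
\begin{equation}\label{eq:lp}
\begin{aligned}
Z_{LP}(\hat\U)=\min\quad&z\\
\text{s.t.}\quad&c^\top x_i\le z,\quad Ax_i\ge Dv_i+d&&\text{for }i=0,\dots,m,\\
&x_i^t=x_j^t&&\text{whenever $v_i,v_j$ agree in stages $1,\dots,t$.}
\end{aligned}
\end{equation}

\begin{lemma}[{\cite[Lemma~2]{TWS}}]\label{lem:lp}
For every feasible solution of LP~\eqref{eq:lp}, the affine map
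\begin{equation}\label{eq:interpolation}
\hat x(\eta)=x_0+\sum_{i:\,\rho_i>0}\frac{\eta_i-v_{0i}}{\rho_i}\,(x_i-x_0)
\end{equation}
is a feasible policy on $\hat\U$ with worst-case cost at most $z$.
Moreover, $Z_{LP}(\hat\U)=Z_{AR}(\hat\U)$.
\end{lemma}
\noindent Appendix~\ref{app:lp} contains the proof.

\subsection{Construction of the Domination Function}

All our constructions use equal lengths $\rho_i=\rho$, so that
\begin{equation}\label{eq:equal}
\hat\U=v_0+\rho\conv(0,e_1,\dots,e_m)=\{v_0+y:\ y\ge0,\ e^\top y\le\rho\}.
\end{equation}
The map
\begin{equation}\label{eq:h}
h(\xi)=v_0+(\xi-v_0)_+
\end{equation}
satisfies $h(\xi)\ge\xi$, and it is nonanticipative because it acts on each coordinate separately.
By \eqref{eq:equal}, it is a domination function exactly when
\begin{equation}\label{eq:criterion}
e^\top(\xi-v_0)_+\le\rho\qquad\text{for all }\xi\in\U.
\end{equation}
The piecewise affine policy of~\cite{TWS} is $\hat x\circ h$, with $\hat x$ built from an optimal solution of LP~\eqref{eq:lp}.
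By Theorem~\ref{thm:domination} and Lemma~\ref{lem:lp}, it is a $\beta$-approximation as soon as Criterion~\eqref{eq:criterion} holds and $\hat\U\subseteq\beta\,\U$.

\subsection{Limitations}

As in~\cite{TWS}, adjustable decisions are continuous and $A$ does not depend on $\xi$.
As in Proposition~11 there, Assumption~\ref{ass} is a hypothesis of the general bound.
In the multi-stage setting it cannot simply be dropped.
For example, let $\U=\{\frac im e_1+e_i:2\le i\le m\}$, and minimize $y_2+\dots+y_m$ subject to $y_i\ge\xi_i$, where $y$ is chosen when only $\xi_1$ is known.
Since $\xi_1$ identifies the scenario, the optimal value is $1$.
But a dominating set \eqref{eq:simplex} has $v_{0i}+\rho_i\ge1$ for all $i\ge2$, and LP~\eqref{eq:lp} must use the same $y$ at $v_2,\dots,v_m$, so its value is at least $m-1$.

\section{Optimality Bounds for Different Uncertainty Sets}\label{sec:bounds}

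It remains to choose $v_0$ and $\rho$.
Table~\ref{tab:bounds} lists the resulting factors for the five classes of sets in \cite[Table~1]{TWS}.
Rows I--IV recover the bounds given there and are included for completeness.
Row~V is the main result and does not depend on them.

\begin{table}[ht]
\centering
\caption{Approximation factors of the piecewise affine policy}\label{tab:bounds}
\smallskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llll}
\toprule
No.&Constraints on $\xi\ge0$&Factor $\beta$&Order\\
\midrule
I&$\|\xi\|_2\le1$&$\sqrt{(\sqrt m+1)/2}$&$O(m^{1/4})$\\
II&$\xi\le e,\ \|\xi\|_1\le k$&$\frac{k(m-1)}{m+k(k-2)}$&$O(\min\{k,m/k\})$\\
III&$\|\xi\|_p\le1$&$M^{\theta/p}\,p^{-\theta}(p-1)^{\theta^2}$&$O(m^{(p-1)/p^2})$\\
IV&$(1-a)\|\xi\|_2^2+a\|\xi\|_1^2\le1$&$\min\Big\{\sqrt{\frac12+\frac{am+\sqrt Q}{2(1-a)}},\ \frac1{\sqrt a}\Big\}$&$O(m^{1/3})$\\
V&any set satisfying Assumption~\ref{ass}&$\sqrt m$ \ (previously $2\sqrt m+1$)&$O(\sqrt m)$\\
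\bottomrule
\end{tabular}

\smallskip
\begin{minipage}{0.92\textwidth}\footnotesize
Here $1\le k\le m$, $p>1$, $0\le a\le1$, $\theta=(p-1)/p$, $M=2(m-1)+2^p$ and $Q=(1-a)m+am^2$.
In row IV, a term with denominator zero is omitted.
\end{minipage}
\end{table}

\textbf{Hypersphere, Budgeted, Norm Ball and Ellipsoid Uncertainty:}
For these sets, \cite{TWS} verifies Criterion~\eqref{eq:criterion} through a description of the worst-case scenarios taken from~\cite{BEG}.
It is enough to bound the scalar function $u\mapsto(u-\mu)_+$ by a multiple of $u$ or $u^p$ and to sum over the coordinates.

\begin{proposition}[{\cite[Propositions~5, 7, 9 and 10]{TWS}}]\label{pro:special}
Let $m\ge2$, and let $\U$ and $\beta$ be as in one of the rows I--IV of Table~\ref{tab:bounds}.
There are $\mu,\rho\ge0$ such that the simplex \eqref{eq:equal} with $v_0=\mu e$ satisfies Criterion~\eqref{eq:criterion} and lies in $\beta\,\U$.
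\end{proposition}
\noindent Appendix~\ref{app:special} contains the proof.

\textbf{General Uncertainty Sets:}
For $0\le v_0\le e$, the function $u\mapsto(u-v_{0i})_+$ lies below its chord on $[0,1]$, which has slope $1-v_{0i}$.
So we want the linear function $(e-v_0)^\top\xi$ to be small on $\U$.
Projecting $e$ onto $\rho\,\U$ makes $v_0$ itself a maximizer of this function over $\rho\,\U$, and at $v_0$ its value is at most $m/4$.

\begin{theorem}[General Uncertainty]\label{thm:general}
Let $\U$ satisfy Assumption~\ref{ass}, let $\rho\ge\sqrt m/2$, and let $v_0$ be the point of $\rho\,\U$ nearest to $e$ in the Euclidean norm.
Then the simplex $\hat\U$ in \eqref{eq:equal} lies in $2\rho\,\U$ and dominates $\U$, both via the map $h$ in \eqref{eq:h} and via the affine map
\[
g(\xi)=v_0+\diag(e-v_0)\,\xi.
\]
In particular, let $\rho=\sqrt m/2$ and let $Z_{AR}(\U)$ be finite.
Then LP~\eqref{eq:lp} has an optimal solution.
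The resulting piecewise affine policy $\hat x\circ h$ and affine policy $\hat x\circ g$ are feasible for Problem~\eqref{eq:problem}, and each has worst-case cost at most
\[
Z_{LP}(\hat\U)\le\sqrt m\;Z_{AR}(\U).
\]
\end{theorem}
\noindent Appendix~\ref{app:general} contains the proof.

The freedom in $\rho$ lets us keep the data rational.
A convex quadratic function with rational coefficients can be minimized exactly, in polynomial time, over a polytope given by rational inequalities~\cite{KTK}.
For such a polytope $\U$ and rational $A,c,D,d$, the choice $\rho=\lceil\sqrt m\rceil/2$ therefore gives the simplex and both policies in polynomial time, with factor $\lceil\sqrt m\rceil$.

\textbf{Tightness:}
When $m$ is a square, no other choice of base vertex, lengths or domination function improves the factor in Theorem~\ref{thm:general}.

\begin{proposition}[Tightness]\label{pro:tight}
For every $m$ there is a two-stage instance of Problem~\eqref{eq:problem} that satisfies Assumption~\ref{ass}, has $Z_{AR}(\U)=1$, and has $Z_{LP}(\hat\U)\ge\lfloor\sqrt m\rfloor$ for every dominating set $\hat\U$ of the form \eqref{eq:simplex}.
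No such set lies in $\beta\,\U$ for any $\beta<\lfloor\sqrt m\rfloor$.
\end{proposition}
\noindent Appendix~\ref{app:tight} contains the proof.

\section{Conclusion}\label{sec:conclusion}

The general guarantee for domination-based policies in multi-stage ARO follows from the optimality condition of one Euclidean projection.
This removes the greedy algorithm from both the proof and the construction, and it gives the factor $\sqrt m$.
Our lower bound concerns only simplices of the form \eqref{eq:simplex}.
It does not determine the best constant for an optimal affine policy, which we leave for future work.

\begin{appendices}

\section{Proof of Theorem~\ref{thm:domination}}\label{app:domination}
\begin{proof}
Let $\V,\W\subseteq\R^m_+$ and $\alpha\ge1$, and let $f\colon\V\to\W$ be nonanticipative with $\alpha f(\xi)\ge\xi$ for all $\xi\in\V$.
If $x$ is a feasible policy on $\W$, then $\alpha\,x\circ f$ is a feasible policy on $\V$, because $D,d\ge0$ give
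\[
\alpha Ax(f(\xi))\ge\alpha Df(\xi)+\alpha d\ge D\xi+d.
\]
Its worst-case cost is at most $\alpha$ times that of $x$, so $Z_{AR}(\V)\le\alpha Z_{AR}(\W)$.
The three choices $(f,\alpha)=(h,1)$, $(\xi\mapsto\xi/\beta,\,\beta)$ and $(\mathrm{id},2)$ yield
\[
Z_{AR}(\U)\le Z_{AR}(\hat\U),\qquad Z_{AR}(\hat\U)\le\beta Z_{AR}(\U),\qquad Z_{AR}(\U)\le2Z_{AR}(\U).
\]
By the third inequality, $Z_{AR}(\U)$ is non-negative or $-\infty$.
In the latter case the second gives $Z_{AR}(\hat\U)=-\infty$.
The first choice also proves the claim about $\hat x\circ h$.
\end{proof}

\section{Proof of Lemma~\ref{lem:lp}}\label{app:lp}
\begin{proof}
We have $\hat x(v_i)=x_i$ for every $i$; if $\rho_i=0$, this holds because the LP forces $x_i=x_0$.
The affine inequalities $A\hat x(\eta)\ge D\eta+d$ and $c^\top\hat x(\eta)\le z$ thus hold at $v_0,\dots,v_m$, and hence on $\hat\U$.
If coordinate $i$ is revealed after stage $t$, then $v_i$ and $v_0$ agree in stages $1,\dots,t$, so $x_i^t=x_0^t$ and $\eta_i$ does not enter $\hat x^t(\eta)$.
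Therefore $\hat x$ is nonanticipative and $Z_{AR}(\hat\U)\le Z_{LP}(\hat\U)$.
The reverse inequality follows by restricting policies on $\hat\U$ to $v_0,\dots,v_m$.
\end{proof}

\section{Proof of Proposition~\ref{pro:special}}\label{app:special}
\begin{proof}
By convexity and down-monotonicity, $\hat\U\subseteq\beta\,\U$ holds once $v_i=\mu e+\rho e_i\in\beta\,\U$ for all $i\ge1$.

\emph{Rows I and IV.}
Row I is the case $a=0$ of row IV.
If $a>0$, then $\|\xi\|_1\le1/\sqrt a$ on $\U$, so $\mu=0$ and $\rho=1/\sqrt a$ give the factor $1/\sqrt a$.
If $a<1$, define $\mu,\rho>0$ by $\mu\rho=1/(4(1-a))$ and $\rho=\sqrt Q\,\mu$.
From $(u-2\mu)^2\ge0$ we get $(u-\mu)_+\le u^2/(4\mu)$.
Together with $\|\xi\|_2^2\le1/(1-a)$, this gives \eqref{eq:criterion}.
Finally,
\[
(1-a)\|v_i\|_2^2+a\|v_i\|_1^2=Q\mu^2+2(1-a+am)\mu\rho+\rho^2=\frac12+\frac{am+\sqrt Q}{2(1-a)}.
\]

\emph{Row II.}
Take $\mu=k(k-1)/(m+k(k-2))\in[0,1]$ and $\rho=k(1-\mu)$.
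The bound $(u-\mu)_+\le(1-\mu)u$ on $[0,1]$ gives \eqref{eq:criterion}.
Moreover, $\|v_i\|_\infty=\mu+\rho=\beta$ and $\|v_i\|_1=m\mu+\rho=k\beta$.

\emph{Row III.}
For $s>0$ and $u\ge0$, the tangent to $u^p$ at $s$ gives $u^p\ge ps^{p-1}(u-\theta s)_+$.
So $\mu=\theta s$ and $\rho=s^{1-p}/p$ satisfy \eqref{eq:criterion}.
Put $w=(M(p-1)^{p-1})^{-1/p}$ and $s=(2w)^{1/p}$.
Using $(\mu+\rho)^p\le2^{p-1}(\mu^p+\rho^p)$, we obtain
\[
\|v_i\|_p^p\le\tfrac M2\mu^p+2^{p-1}\rho^p=p^{-p}\big(M(p-1)^pw+w^{1-p}\big)=(pw)^{1-p}=\beta^p.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
\begin{proof}
The nearest point $v_0$ exists by compactness.
It satisfies $v_0\le e$: otherwise, lowering a coordinate to $1$ would give a point nearer to $e$, which lies in $\rho\,\U$ by down-monotonicity.
For every $\xi\in\U$,
\[
e^\top(\xi-v_0)_+
\overset{\text{(a)}}{\le}(e-v_0)^\top\xi
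\overset{\text{(b)}}{\le}\frac1\rho\,(e-v_0)^\top v_0
\overset{\text{(c)}}{\le}\frac m{4\rho}\le\rho.
\]
Step (a) holds coordinatewise, since $\xi_i,v_{0i}\in[0,1]$ make $(1-v_{0i})\xi_i$ at least $0$ and at least $\xi_i-v_{0i}$.
For (b), the segment from $v_0$ to $\rho\xi$ lies in $\rho\,\U$, so the derivative at $v_0$ of the squared distance to $e$ along this segment, namely $-2(e-v_0)^\top(\rho\xi-v_0)$, is non-negative.
Step (c) is $u(1-u)\le1/4$.

The coordinatewise form of (a) says that $g(\xi)\ge h(\xi)=\max(\xi,v_0)$.
By the chain and \eqref{eq:equal}, both $h(\xi)$ and $g(\xi)$ lie in $\hat\U$.
Both maps act on each coordinate separately, so they are domination functions.
Since $\U$ is convex and contains $0,e_1,\dots,e_m$,
\[
\hat\U=v_0+\rho\conv(0,e_1,\dots,e_m)\subseteq\rho\,\U+\rho\,\U=2\rho\,\U.
\]

For $\rho=\sqrt m/2$ and finite $Z_{AR}(\U)$, Theorem~\ref{thm:domination} and Lemma~\ref{lem:lp} give $0\le Z_{LP}(\hat\U)\le\sqrt m\,Z_{AR}(\U)$, so the LP attains its optimum.
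By the same two statements, $\hat x\circ h$ and $\hat x\circ g$ are feasible policies with worst-case cost at most $Z_{LP}(\hat\U)$.
\end{proof}

\section{Proof of Proposition~\ref{pro:tight}}\label{app:tight}
\begin{proof}
Let $k=\lfloor\sqrt m\rfloor$, choose disjoint sets $B_1,\dots,B_k\subseteq\{1,\dots,m\}$ of size $k$, and write $\xi(B)=\sum_{i\in B}\xi_i$.
The set
\[
\U=\{\xi\in[0,1]^m:\ \xi(B_j)\le1\text{ for }j=1,\dots,k\}
\]
satisfies Assumption~\ref{ass}.
Minimize a single non-adjustable variable $x$ subject to $x\ge\xi(B_j)$ for all $j$.
Then $Z_{AR}(\U)=1$.

Let a set $\hat\U$ of the form \eqref{eq:simplex} dominate $\U$.
In each $B_j$, pick an index $i_j$ at which $v_0$ is smallest.
The scenario $e_{i_1}+\dots+e_{i_k}\in\U$ lies below some point $v_0+\sum_i\lambda_i\rho_ie_i$ with $\lambda\ge0$ and $\sum_i\lambda_i\le1$.
One of the $k$ indices, say $i=i_j$, has $\lambda_i\le1/k$.
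Hence $1\le v_{0i}+\rho_i/k$, and
\[
k\le kv_{0i}+\rho_i\le v_0(B_j)+\rho_i=v_i(B_j).
\]
The LP constraint at $v_i$ now gives $Z_{LP}(\hat\U)\ge k$, and $v_i\in\beta\,\U$ forces $\beta\ge k$.
\end{proof}

\end{appendices}

\end{document}
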